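\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Ga}{\Gamma}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\inp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Semiclassical states for nonlinear Dirac equations concentrating on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct solutions of the nonlinear Dirac equation
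\[
 -i\eps\al\cdot\nabla u+a\be u+V(x)u=f(|u|)u,\qquad x\in\R^3,
\]
that concentrate on a closed surface as $\eps\to0$ outside a thin exceptional set. No symmetry is assumed, the potential may take any values in $(-a,0)$ on the surface, and the nonlinearity may be subcritical, critical or supercritical. The surface is a nondegenerate critical point of a weighted area, as in the Ambrosetti--Malchiodi--Ni conjecture for the Schr\"odinger equation. In addition, the spin of the solution has to solve an equation of harmonic map type on the surface. The main step shows that the small eigenvalues of the strongly indefinite linearization all move in the same direction with $\eps$.
\end{abstract}

\section{Introduction}

Semiclassical states of the nonlinear Schr\"odinger equation
\[
 -\eps^2\Delta u+V(x)u=|u|^{p-2}u
\]
can concentrate at points, as first shown by Floer and Weinstein \cite{FW}, and also on sets of positive dimension. Ambrosetti, Malchiodi and Ni \cite{AMN} found radial solutions concentrating on spheres. They conjectured that, without any symmetry, concentration occurs along a sequence $\eps\to0$ on nondegenerate critical submanifolds of a weighted volume. For a hypersurface this is
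\begin{equation}\label{amn}
 \int_\Ga V^{\frac p{p-2}-\frac12}.
\end{equation}
The conjecture was proved by del Pino, Kowalczyk and Wei \cite{DKW} for plane curves, by Wang, Wei and Yang \cite{WWY} for hypersurfaces, and by Mahmoudi, Subiabre S\'anchez and Yao \cite{MSY} in higher codimension.

We study the same question for standing waves of the nonlinear Dirac equation,
\begin{equation}\label{nld}
 -i\eps\al\cdot\nabla u+a\be u+V(x)u=f(|u|)u,\qquad u\in H^1(\R^3,\C^4).
\end{equation}
Here $a>0$ and, in terms of the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$,
\[
 \be=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
 \al_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix}.
\]

The semiclassical theory of such equations began with Ding \cite{Ding}, who treated least energy solutions. Ding and Ruf \cite{DR} allowed critical growth, and Ding and Xu \cite{DX} obtained solutions at local minima of $V$. Solutions of higher topological type at local minima were found in \cite{WZ,CG}. Bartsch and Xu \cite{BX} reached local maxima and saddle points. Their model nonlinearity is $f(s)=\kappa s+\lambda s^{p-2}$ with $2<p<3$ and $\kappa$ below an explicit bound. In all these papers the solutions concentrate at points. We are not aware of an earlier result on concentration along a surface for \eqref{nld}.

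We prove such a result without symmetry and without passing to the nonrelativistic limit. It covers the model nonlinearity of \cite{BX} for every $\kappa$, and also the cubic term $|u|^2u$, which is supercritical. Two features have no counterpart in \cite{DKW,WWY,MSY}.

First, the one-dimensional profile across the surface is not isolated, because its spin ranges over $S^3$. The spin field turns out to be a critical point of a second functional, given in \eqref{defS}. We derive this from the classical Gordon decomposition of the Dirac current \cite{Gordon}.

Second, eigenvalues of the linearized operator can cross zero as $\eps$ varies. For the Schr\"odinger equation they all cross in the same direction because $-\Delta$ is positive. The Dirac operator has no sign, and the direction has to come from the structure of the profile. A rotation of Foldy--Wouthuysen type turns tangential momentum into mass. We show that the resulting Birman--Schwinger kernel is pointwise positive and decreasing in that mass.

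The general strategy is due to Malchiodi and Montenegro \cite{MM}; see also \cite{MMP}. It consists in building approximate solutions of arbitrarily high order and avoiding resonances through the monotonicity of eigenvalues. Complex solutions of the Schr\"odinger equation with a phase along a curve were constructed in \cite{MMM}.

Section~\ref{sec:main} contains the statement, and Section~\ref{sec:prelim} some basic identities and estimates. The profile is studied in Section~\ref{sec:limit} and the approximate solutions in Section~\ref{sec:approx}. In Section~\ref{sec:linear} we invert the linearized operator. This uses Proposition~\ref{key}, whose proof is postponed to Section~\ref{sec:key}. The theorem is proved in Section~\ref{sec:profile}, and the Appendix verifies its hypotheses in three classes of examples.

\section{The main result}\label{sec:main}

We put $F(s)=\int_0^sf(t)t\,dt$ and assume:
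\begin{itemize}
\item[$(f1)$] $f\in C^\infty(0,\infty)$, $f(s)\to\infty$ as $s\to\infty$, and there is $\gamma\in(0,1]$ such that $f^{(j)}(s)=O(s^{\gamma-j})$ as $s\to0$ for every $j\ge0$.
\item[$(f2)$] $0<sf'(s)\le3f(s)$ for $s>0$.
\end{itemize}
Every finite sum of powers $s^{p-2}$ with positive coefficients and $2<p\le5$ is admissible. The critical exponent is $p=3$.

For $\nu\in(-a,0)$ the system
\begin{equation}\label{ode}
 h'=(f(\rho)-\nu-a)g,\qquad g'=-(f(\rho)-\nu+a)h,\qquad \rho^2=g^2+h^2,
\end{equation}
has a homoclinic solution $(g_\nu,h_\nu)$ with $g_\nu$ even, $h_\nu$ odd and $g_\nu>|h_\nu|$; see Lemma~\ref{profile}. We set
\[
 E(\nu)=\int_\R\Big(\tfrac12f(\rho)\rho^2-F(\rho)\Big),\qquad
 P(\nu)=\int_\R g_\nu^2,\qquad Q(\nu)=\int_\R h_\nu^2 .
\]

Let $\Ga\subset\R^3$ be a smooth closed connected embedded surface with unit normal $n$. Our hypotheses on the potential are:
\begin{itemize}
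\item[$(V0)$] $|V|_\infty<a$, and $V$ is smooth and negative near $\Ga$.
\item[$(V1)$] $\Ga$ is a nondegenerate critical point of $\mathcal A(\Sigma)=\int_\Sigma E(V)$.
\item[$(V2)$] The functional
\begin{equation}\label{defS}
 \mathcal S(\chi)=\frac1{4a}\int_\Ga P(V)|\nabla\chi|^2-Q(V)\big|\nabla\big((\sigma\cdot n)\chi\big)\big|^2,
 \qquad \chi:\Ga\to S^3\subset\C^2,
\end{equation}
has a smooth critical point $\chi$ whose Hessian has a three-dimensional kernel.
\end{itemize}
Since $P>Q$, the leading part of $\mathcal S$ is a weighted Dirichlet integral. A three-dimensional kernel is forced by symmetry, see Section~\ref{sec:prelim}, so $(V2)$ is the natural nondegeneracy condition. We define
\begin{equation}\label{defU}
 U(z,y)=\big(g_{V(z)}(y)+ih_{V(z)}(y)\,\al\cdot n(z)\big)\begin{pmatrix}\chi(z)\\0\end{pmatrix},
 \qquad z\in\Ga,\ y\in\R .
\end{equation}

\begin{Thm}\label{main}
Assume $(f1)$, $(f2)$ and $(V0)$--$(V2)$. There is an open set $\mathcal G\subset(0,1)$ with
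\[
 \meas\big((0,r)\setminus\mathcal G\big)=O(r^\ell)\quad\text{as }r\to0,\text{ for every }\ell,
\]
such that \eqref{nld} has a solution $u_\eps\in H^1\cap L^\infty$ for every $\eps\in\mathcal G$. With positive constants $C,c,t_0$ independent of $\eps$, it satisfies:
\begin{itemize}
\item[$(i)$] $|u_\eps(x)|\le C\exp(-c\dist(x,\Ga)/\eps)$ for $x\in\R^3$;
\item[$(ii)$] $|u_\eps(z+tn(z))-U(z,t/\eps)|\le C\eps$ for $z\in\Ga$ and $|t|\le t_0$.
\end{itemize}
\end{Thm}

The hypotheses occur at every level in $(-a,0)$ and for surfaces of every shape.

\begin{Prop}\label{examples}
Assume $(f1)$ and $(f2)$.
\begin{itemize}
\item[a)] Let $V_0$ be smooth and radial with $|V_0|_\infty<a$, and put $M_0(r)=r^2E(V_0(r))$. Suppose that $V_0(r_0)<0$, $M_0'(r_0)=0$ and $M_0''(r_0)\ne-l(l+1)E(V_0(r_0))$ for $l=0,1,\dots$ Then every smooth $V$ close to $V_0$ in $C^5$ satisfies $(V0)$--$(V2)$ on a surface close to $\{|x|=r_0\}$.
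\item[b)] Let $f(s)=s^{p-2}$, let $V_0$ be smooth and bounded with $\inf V_0>0$, and let $\Ga_0$ be a nondegenerate critical point of \eqref{amn} for $V_0$. For small $\delta>0$, the potential $V=-a+\delta V_0$ satisfies $(V0)$--$(V2)$ on a surface close to $\Ga_0$.
\item[c)] For every $\Ga$ there is a smooth $V$ satisfying $(V0)$--$(V2)$.
\end{itemize}
\end{Prop}

\begin{Rem}
The proof of Lemma~\ref{reduction} shows that $\Ga$ and $\chi$ must be critical if there is a formal solution with leading term \eqref{defU}. An exceptional set of values of $\eps$ is also present in \cite{DKW,WWY,MSY}. We do not treat surfaces on which $V$ takes positive values, where the argument of Section~\ref{sec:key} does not apply. Nor do we treat curves in $\R^3$.
\end{Rem}

\section{Preliminaries}\label{sec:prelim}

We regard $\C^4$ as $\R^8$, with real inner product $\inp\cdot\cdot$. The norm of $L^q(\R^3)$ is $|\cdot|_q$, and $(\cdot,\cdot)_2$ is the real $L^2$ product. We write
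\[
 D_\eps=-i\eps\al\cdot\nabla+a\be,\qquad N(u)=f(|u|)u,\qquad \cF(u)=(D_\eps+V)u-N(u),
\]
and $\delta_0=a-|V|_\infty$. By $(f1)$ we have $|N^{(j)}(u)|\le C_j|u|^{1+\gamma-j}$ for bounded $u\ne0$. In particular $N'$ is $\gamma$-H\"older on bounded sets.

On $\C^2$ define $I_1\chi=i\chi$, $I_2\chi=i\sigma_2\bar\chi$ and $I_3=I_1I_2$. These real-linear maps are skew, anticommute with each other, have square $-1$, and commute with every $i\sigma_j$. We let them act diagonally on $\C^4$, where they commute with $i\al_j$ and $\be$. They generate a group of symmetries of both \eqref{nld} and $\mathcal S$.

\begin{Lem}\label{gordon}
Let $u$ be smooth and nowhere zero on an open set where $V$ is smooth. Put $R=\cF(u)$ and let $I\in\{I_1,I_2,I_3\}$. Then
\[
 2a\inp{Iu}R=-\eps\dv\big(\eps\inp{\be Iu}{\nabla u}+\inp{\be Iu}{-i\al R}\big).
\]
\end{Lem}

\begin{proof}
With $W=f(|u|)-V$ we have $R=(D_\eps-W)u$, and hence
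\[
 (D_\eps+W)R=(-\eps^2\Delta+a^2-W^2)u+i\eps(\al\cdot\nabla W)u .
\]
We take the product with $\be Iu$. The matrices $\be I$ and $I\be\,i\al_j$ are skew, so the right side gives $-\eps^2\dv\inp{\be Iu}{\nabla u}$. The left side gives
\[
 \inp{(D_\eps+W)\be Iu}R+\eps\dv\inp{\be Iu}{-i\al R}.
\]
Finally $(D_\eps+W)\be Iu=2aIu-\be IR$ and $\inp{\be IR}R=0$.
\end{proof}

\begin{Lem}\label{estimates}
a) Let $\varphi$ be Lipschitz and bounded above, with $|\nabla\varphi|\le\delta_0/2$. Then for $v\in H^1$
\[
 |e^{\varphi/\eps}v|_2+|e^{\varphi/\eps}\eps\nabla v|_2\le C_0|e^{\varphi/\eps}(D_\eps+V)v|_2 .
\]
b) If $(D_\eps+B)v=w$ with a bounded matrix function $B$, then
\[
 |v(x)|\le C\big(\eps^{-3/2}\|v\|_{L^2(B_\eps(x))}+|w|_\infty\big),
\]
where $C$ depends only on $a$ and $|B|_\infty$.
\end{Lem}

\begin{proof}
For a), apply $|D_\eps w|_2^2=|\eps\nabla w|_2^2+a^2|w|_2^2$ to $w=e^{\varphi/\eps}v$. For b), rescale to $\eps=1$ and use the interior $W^{1,2}$ and $W^{1,6}$ estimates.
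\end{proof}

Near a surface $\Sigma$ we use the coordinates $x=z+tn(z)$ with $t=\eps y$. Let $A=dn$ and $H=\tr A$. Then
\begin{equation}\label{fermi}
 D_\eps=-i\al\cdot n\,\partial_y+a\be-i\eps\al\cdot(1+\eps yA)^{-1}\nabla_z .
\end{equation}
For $\Ga$ we fix $t_0$ so that these coordinates are valid, and $V$ is smooth, for $|t|\le2t_0$. We also fix $\eta\in C_c^\infty(-2t_0,2t_0)$ with $0\le\eta\le1$ and $\eta=1$ on $[-t_0,t_0]$.

\section{The limit problem}\label{sec:limit}

Let $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For a solution of \eqref{ode} we write
\[
 \psi=(g,h)=\rho\hat\psi,\quad \hat\psi=(\cos\theta,\sin\theta),\quad
 W=f(\rho)-\nu,\quad q=\rho f'(\rho),
\]
and we define $T_m=\Omega\partial_y+m\sigma_3-W$. Then \eqref{ode} reads $T_a\psi=0$, or equivalently
\begin{equation}\label{polar}
 \theta'=W-a\cos2\theta,\qquad \rho'=-a\rho\sin2\theta .
\end{equation}

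\begin{Lem}\label{profile}
For $\nu\in(-a,0)$ there is a homoclinic solution with $\theta(0)=0$, depending smoothly on $\nu$. Its angle is odd, satisfies $\theta'>0$, and tends to $\theta_\infty=\frac12\arccos(-\nu/a)<\frac\pi4$. Moreover
\begin{equation}\label{qbound}
 0<W\le\tfrac52a\cos2\theta,\qquad 0<q\le\tfrac{15}2a\cos2\theta,
\end{equation}
\begin{equation}\label{action}
 E=-\int_\R g'h,\qquad E'=\tfrac12(P+Q).
\end{equation}
Locally uniformly in $\nu$, the function $\rho$ is comparable to $e^{-\sqrt{a^2-\nu^2}|y|}$, and each derivative of $\psi$ in $(\nu,y)$ is bounded by $C(1+|y|)^C\rho$.
\end{Lem}

\begin{proof}
The function $\bar f(s)=2F(s)/s^2$ increases from $0$ to $\infty$ and has positive derivative. By $(f2)$ we have $\frac25f\le\bar f<f$. Take $\psi(0)=(\bar f^{-1}(a+\nu),0)$. The first integral $2F(\rho)-\nu\rho^2-a(g^2-h^2)$ then vanishes, which gives
\[
 a\cos2\theta=\bar f(\rho)-\nu,\qquad \theta'=f(\rho)-\bar f(\rho)>0 .
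\]
Hence $\theta$ increases and $|\theta|<\theta_\infty$. By \eqref{polar}, $\rho$ decays exponentially, and so $\theta\to\theta_\infty$. The bounds \eqref{qbound} follow from $q\le3f\le\frac{15}2\bar f$ and $\nu<0$.

Next, $-2\int g'h=\int\rho^2\theta'=2E$. The number $E(\nu)$ is the critical value of $\int\frac12\psi\cdot(\Omega\partial_y+a\sigma_3+\nu)\psi-F(\rho)$, and differentiation in $\nu$ gives $E'$.

For $y\ge1$ the function $\log\rho$ solves
\[
 (\log\rho)'=-\big(a^2-(\bar f(\rho)-\nu)^2\big)^{1/2}.
\]
As a function of $(\log\rho,\nu)$, the right side equals $-\sqrt{a^2-\nu^2}$ up to a term that is $O(\rho^\gamma)$ together with all its derivatives. This gives the size of $\rho$. The $\nu$-derivatives of $\log\rho$ solve linear equations with an integrable coefficient, so by induction they grow at most polynomially. The last assertion follows.
\end{proof}

Now let $\Sigma$ be any surface near which $V$ is smooth and negative, let $\chi:\Sigma\to S^3$ be smooth, and define $U$ by \eqref{defU}. For fixed $z$ put
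\[
 e_1=(\chi,0),\qquad e_2=i(\al\cdot n)e_1,\qquad\text{so that }U=ge_1+he_2 .
\]
On the span of $e_1,e_2$ the matrices $-i\al\cdot n$ and $\be$ act as $\Omega$ and $\sigma_3$. Therefore $U$ solves the equation obtained from \eqref{nld} and \eqref{fermi} at $\eps=0$. The linearization is
\[
 L_0=-i\al\cdot n\,\partial_y+a\be-W-q\,\hat U\inp{\hat U}\cdot,\qquad \hat U=U/\rho .
\]
We set
\[
 Z_0=-\partial_yU,\qquad Z_j=I_jU\ \ (j=1,2,3),\qquad Z_j^*=Z_j\Big/\int_\R|Z_j|^2dy .
\]
The $Z_j$ are mutually orthogonal in $L^2(\R)$. Let $\cX$ be the space of smooth functions $w(z,y)$ such that $w$ and each of its derivatives is bounded by $C(1+|y|)^C\rho$ for some $C$.

\begin{Lem}\label{kernel}
The kernel of $L_0$ is spanned by $Z_0,\dots,Z_3$. If $w\in\cX$ is orthogonal to the kernel for every $z$, then the solution $L_0^{-1}w$ orthogonal to the kernel belongs to $\cX$. The same holds if $z$ is replaced by finitely many parameters on which $(\nu,n,\chi)$ depends smoothly.
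\end{Lem}

\begin{proof}
The vectors $e_1,e_2,I_je_1,I_je_2$ form an orthonormal basis of $\R^8$. In this basis
\[
 L_0=(T_a-q\hat\psi\hat\psi^T)\oplus T_a\oplus T_a\oplus T_a .
\]
Each block is a planar system that converges exponentially to one with exponents $\pm\sqrt{a^2-\nu^2}$. It is therefore Fredholm with a kernel of dimension at most one. The kernels are spanned by $\psi'$ and $\psi$, respectively. By variation of constants, an $L^2$ solution with right side $O((1+|y|)^C\rho)$ is $O((1+|y|)^{C+1}\rho)$. Derivatives are estimated by differentiating the equation.
\end{proof}

To include tangential derivatives we complexify $\R^8$, and we denote the new imaginary unit by $\iota$. For a tangent vector $k$ at $z$ put
\[
 G(k)=\iota\,(-i\al\cdot k),\qquad L(z,k)=L_0+G(k).
\]
The matrix $G(k)$ is Hermitian and is the semiclassical symbol of $-i\eps\al\cdot\nabla_z$. The operator $L(z,k)$ is self-adjoint on $\mathcal H=L^2(\R,\C^8)$. Although $G(k)$ has both eigenvalues $\pm|k|$, the following holds.

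\begin{Prop}\label{key}
If $k\ne0$ and $0\ne\xi\in\ker L(z,k)$, then $(G(k)\xi,\xi)_{\mathcal H}>0$.
\end{Prop}

We prove this in Section~\ref{sec:key}.

\section{The approximate solutions}\label{sec:approx}

We work with formal power series in $\eps$ with coefficients in $\cX$ and leading term $U$. Since $U$ has no zeros, $N$ can be expanded around $U$. The bounds on $N^{(j)}$ show that the coefficients of $\cF(u)$ again belong to $\cX$.

For $\zeta\in C^\infty(\Sigma)$, the first variation of $\mathcal S$ in the direction $\zeta I_j\chi$ is $\int_\Sigma\zeta\,\mathcal S_j(\chi)$, where
\begin{equation}\label{gradS}
 \mathcal S_j(\chi)=-\frac1{2a}\dv_\Sigma\Big(P\inp{I_j\chi}{\nabla\chi}
 -Q\inp{(\sigma\cdot n)I_j\chi}{\nabla((\sigma\cdot n)\chi)}\Big).
\end{equation}
The vector field in brackets equals $\int_\R\inp{\be I_jU}{\nabla_zU}dy$.

\begin{Lem}\label{reduction}
For every pair $(\Sigma,\chi)$ there is a unique formal series $u=U+\sum_{l\ge1}\eps^lu_l$, with $u_l\in\cX$ orthogonal to $\ker L_0$, such that
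\begin{equation}\label{reduced}
 \cF(u)=\sum_{j=0}^3c_jZ_j^*
\end{equation}
for some formal series $c_j$ with coefficients in $C^\infty(\Sigma)$. Moreover:
\begin{itemize}
\item[a)] $c_0$ is odd in $\eps$, while $c_1,c_2,c_3$ are even and $O(\eps^2)$.
\item[b)] $c_0=\eps\big(E(V)H+E'(V)\partial_nV\big)+O(\eps^3)$. The bracket is the first variation of $\mathcal A$.
\item[c)] If $\Sigma$ is critical for $\mathcal A$, then $c_j=\eps^2\mathcal S_j(\chi)+O(\eps^4)$ for $j=1,2,3$.
\end{itemize}
\end{Lem}

\begin{proof}
The coefficient of $\eps^l$ in $\cF(u)$ is $L_0u_l+R_l$, where $R_l\in\cX$ is determined by the earlier coefficients. Existence and uniqueness thus follow from Lemma~\ref{kernel}.

a) By \eqref{fermi} the equation is invariant under $\eps\mapsto-\eps$, $u(z,y)\mapsto\be u(z,-y)$. This map fixes $U,Z_1,Z_2,Z_3$ and changes the sign of $Z_0$. The claim follows from uniqueness.

b) We have $R_1=-i\al\cdot\nabla_zU+y\,\partial_nV\,U$. The second term contributes $\frac12(P+Q)\partial_nV$ to $\int\inp{R_1}{Z_0}dy$. Let $\tau_1,\tau_2$ be an orthonormal tangent frame. Since $A$ is symmetric, $\sum_l(\al\cdot\tau_l)\,\partial_{\tau_l}(\al\cdot n)=H$. Also $\inp{e_1}{(\al\cdot\tau_l)(\al\cdot n)e_1}=0$. Hence
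\[
 \inp{-i\al\cdot\nabla_zU}{\partial_yU}
 =Hg'h+(gh)'\sum_l\inp{e_1}{(\al\cdot\tau_l)(\al\cdot n)\partial_{\tau_l}e_1}.
\]
Now integrate in $y$ and use \eqref{action}.

c) In this case $R=\cF(u)=O(\eps^2)$. The identity of Lemma~\ref{gordon} holds for formal series. We multiply it by $\det(1+\eps yA)$ and integrate in $y$. The normal part of the divergence drops out, and we obtain
\[
 2a\,c_j=-\eps^2\dv_\Sigma\int_\R\inp{\be I_jU}{\nabla_zU}dy+O(\eps^3).\qedhere
\]
\end{proof}

From now on $(\Ga,\chi)$ is the pair from $(V1)$ and $(V2)$. Let $\cJ_0$ be the Jacobi operator of $\mathcal A$ at $\Ga$. Let $\cJ'$ be the Hessian of $\mathcal S$ at $\chi$, written in the frame $I_j\chi$. Both are self-adjoint elliptic operators of second order. The first is invertible, and the kernel of the second consists of the constants. For $\zeta=(\zeta_0,\zeta')\in C^\infty(\Ga,\R^4)$ we write
\[
 \cJ\zeta=(\cJ_0\zeta_0,\cJ'\zeta'),\qquad Z\zeta=\sum_j\zeta_jZ_j,\qquad Z^*\zeta=\sum_j\zeta_jZ_j^* .
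\]

\begin{Prop}\label{formal}
There is a formal series $u=U+\sum_{l\ge1}\eps^lu_l$ on $\Ga\times\R$, with $u_l\in\cX$, such that $\cF(u)=0$. Write its linearization as $\cF'(u)=L_0+\eps L_1+\eps^2L_2+\cdots$. There are linear differential operators $\Xi_1,\Xi_2$ in $z$, of orders at most $1$ and $2$ and with coefficients in $\cX$, such that
\begin{equation}\label{slow}
 \cF'(u)\big(Z\zeta+\eps\Xi_1\zeta+\eps^2\Xi_2\zeta\big)=\eps^2Z^*\cJ\zeta+O(\eps^3).
\end{equation}
\end{Prop}

\begin{proof}
We parametrize nearby pairs by $w=(w_0,w')\in C^\infty(\Ga,\R^4)$. The surface is $\{z+w_0(z)n(z)\}$ and the spinor is $\exp(\sum_{j\ge1} w_jI_j)\chi$. The coefficients in Lemma~\ref{reduction} are smooth functions of $z$, of $y$ and of a finite jet of $w$ at $z$. By Lemma~\ref{kernel}, the coefficients of $u$ satisfy the bounds defining $\cX$ in all these variables. We may therefore substitute a formal series for $w$.

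\textbf{Step 1.} We solve $c_0=0$ and $c_j=\eps^2\lambda_j$ for $j=1,2,3$. The unknowns are $w=w_\eps=O(\eps^2)$ and constants $\lambda_j$, all of them formal series in $\eps^2$. The leading terms vanish by Lemma~\ref{reduction}. At each later order we first have to invert $\cJ_0$, and then $\cJ'$ modulo constants, which is possible.

Integrating the identity of Lemma~\ref{gordon} in all variables gives
\[
 \sum_{j=1}^3\big(|\Ga|\delta_{lj}+O(\eps)\big)\lambda_j=0,\qquad l=1,2,3 .
\]
So $\lambda_j=0$ and $\cF(u)=0$. The coordinates attached to the displaced surface are $z+O(\eps^2)$ and $y+O(\eps)$. These are formal series whose coefficients are polynomials in $y$. Re-expansion gives the required series on $\Ga\times\R$.

\textbf{Step 2.} Insert $w=w_\eps+s(\eps\zeta_0,\zeta')$ into \eqref{reduced} and pass again to the coordinates of $\Ga$. The normal variable becomes $y-s\zeta_0+O(\eps)$. The derivative of $u$ at $s=0$ is therefore a series $\xi=Z\zeta+\eps\xi_1+\eps^2\xi_2+\cdots$. Since all $c_j$ vanish at $s=0$, Lemma~\ref{reduction} gives $\cF'(u)\xi=\eps^2Z^*\cJ\zeta+O(\eps^3)$. This means
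\[
 L_0\xi_1+L_1Z\zeta=0,\qquad L_0\xi_2+L_1\xi_1+L_2Z\zeta=Z^*\cJ\zeta .
\]
The first equation shows that $L_1$ maps every section of $\ker L_0$ into the range of $L_0$. Hence the second equation remains solvable if $\xi_1$ is changed by such a section. We can thus take
\[
 \Xi_1=-L_0^{-1}L_1Z,\qquad \Xi_2=L_0^{-1}\big(Z^*\cJ-L_1\Xi_1-L_2Z\big).
\]
These have the stated orders because $L_1$ and $L_2$ are of first order in $z$.
\end{proof}

Write $N'(u)=\sum\eps^l\cW_l$. The matrices $\cW_l$ are symmetric and decay exponentially in $y$ together with all their derivatives. For $M\ge2$ we define functions on $\R^3$ by
\[
 u_\eps^M=\eta(t)\sum_{l=0}^M\eps^lu_l(z,t/\eps),\qquad
 \cW_\eps=\eta(t)\sum_{l=0}^M\eps^l\cW_l(z,t/\eps),
\]
where $u_0=U$. For $|y|\le(\log\eps)^2$ we have $|u_\eps^M-U|\le\rho/2$, so Taylor's formula applies. For larger $|y|$ every term is $O(\eps^\infty)$. Consequently
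\begin{equation}\label{error}
 |\cF(u^M_\eps)|_2+|\cF(u^M_\eps)|_\infty+|N'(u^M_\eps)-\cW_\eps|_\infty\le C_M\eps^{M+1}.
\end{equation}

\section{The linearized problem}\label{sec:linear}

Fix $M\ge2$. To remove the three directions coming from symmetry, we put $Y_j=\eps^{-1/2}\eta(t)Z_j^*(z,t/\eps)$ and define
\[
 L_\eps=D_\eps+V-\cW_\eps+\eps^2\sum_{j=1}^3(\,\cdot\,,Y_j)_2Y_j .
\]
This is a smooth family of self-adjoint operators with domain $H^1$. Each is a relatively compact perturbation of $D_\eps+V$, so its spectrum in $(-\delta_0,\delta_0)$ is discrete.

\begin{Prop}\label{monotone}
There is $c>0$ such that, for small $\eps$, the conditions $L_\eps\xi=\lambda\xi$, $|\xi|_2=1$ and $|\lambda|\le\eps^{5/2}$ imply
\[
 \eps\,\big((\partial_\eps L_\eps)\xi,\xi\big)_2\ge c .
\]
\end{Prop}

\begin{proof}
It suffices to show that every sequence of such eigenfunctions with $\eps\to0$ has a subsequence along which the left side has a positive limit.

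\textbf{Step 1.} \emph{Reduction to the tangential derivative.} Apply Lemma~\ref{estimates}a) with $\varphi=c\min\{\dist(\cdot,\Ga),2t_0\}$ and $c$ small. This bounds $e^{\varphi/\eps}\xi$ and $e^{\varphi/\eps}\eps\nabla\xi$ in $L^2$. Put
\[
 v(z,y)=\eps^{1/2}\eta(\eps y)\,\xi(z+\eps yn).
\]
Then $v$, $\partial_yv$ and $\eps\nabla_zv$ are bounded in $L^2(\Ga\times\R)$ with the weight $e^{c|y|}$. Moreover $\|v\|\to1$ and
\begin{equation}\label{quasi}
 (L_0-i\eps\al\cdot\nabla_z)v\to0\quad\text{in }L^2(\Ga\times\R).
\end{equation}

Let $X=\eta(t)t\partial_t$. Since $\xi$ is an eigenfunction and is smooth near the support of $X$, we have $([X,L_\eps]\xi,\xi)_2=0$. We add this commutator to $\eps\partial_\eps L_\eps$. We have $(\eps\partial_\eps+X)\cW_\eps=O(\eps)$ and $XV=O(|t|)$, and the term of finite rank contributes $O(\eps^2)$. The terms with derivatives add up to $-i\eps\al\cdot\nabla_z+O(|t|)\eps\nabla$ near $\Ga$. Hence
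\begin{equation}\label{virial}
 \eps\big((\partial_\eps L_\eps)\xi,\xi\big)_2=(-i\eps\al\cdot\nabla_zv,v)+o(1).
\end{equation}

\textbf{Step 2.} \emph{The semiclassical measure.} We regard $v$ as an element of $L^2(\Ga,\mathcal H)$. Along a subsequence there are a probability measure $\mathfrak m$ on $T^*\Ga$ and nonnegative operators $\Theta(z,k)$ of trace one on $\mathcal H$ such that
\[
 \big(\mathrm{Op}_\eps(b)B\,v,v\big)\to\int b\,\tr(B\Theta)\,d\mathfrak m
\]
for all scalar $b\in C_c^\infty(T^*\Ga)$ and all smooth families $B(z)$ of bounded operators. This is the existence theorem for matrix-valued semiclassical measures \cite{GMMP}, \cite[Chapter 5]{Z}, applied to the components of $v$ in an orthonormal basis of $\mathcal H$. No mass is lost in the index, because the bounds on $yv$ and $\partial_yv$ give compactness in $\mathcal H$. No mass is lost at $k=\infty$, because $\eps\nabla_zv$ is bounded. For the same reason the formula also holds when $b$ is linear in $k$.

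By \eqref{quasi} we have $\Theta L(z,k)w=0$ almost everywhere for each Schwartz function $w$. Thus the range of $\Theta$ lies in $\ker L(z,k)$ almost everywhere. The right side of \eqref{virial} converges to $\int\tr(G(k)\Theta)\,d\mathfrak m$. By Proposition~\ref{key} the integrand is positive where $k\ne0$. It remains to show that $\mathfrak m(\{k=0\})=0$.

\textbf{Step 3.} \emph{There is no mass at $k=0$.} The operator
\[
 \tilde\cJ\zeta=\cJ\zeta+\Big(0,\int_\Ga\zeta'\Big)
\]
is invertible by $(V1)$ and $(V2)$. Put $\Xi=\eps^{-1/2}\eta\,(Z\zeta+\eps\Xi_1\zeta+\eps^2\Xi_2\zeta)$. From \eqref{slow} and the orders of $\Xi_1,\Xi_2$ we obtain
\[
 |\Xi|_2\le C\|\zeta\|_{H^2},\qquad
 \big|L_\eps\Xi-\eps^{3/2}\eta Z^*\tilde\cJ\zeta\big|_2\le C\eps^3\|\zeta\|_{H^3}.
\]
Let $d_j(z)=\int\inp v{Z_j^*}dy$ for $j=0,\dots,3$. The relation $(\xi,L_\eps\Xi)_2=\lambda(\xi,\Xi)_2$ gives
\[
 \big|(d,\tilde\cJ\zeta)_{L^2(\Ga)}\big|\le C\eps^{1/2}\|\zeta\|_{H^2}+C\eps\|\zeta\|_{H^3}.
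\]
Fix $\phi\in C_c^\infty(\R)$ with $\phi\ge0$ and $\phi(0)=1$. For $\delta>0$ we choose $\zeta=\tilde\cJ^{-1}\phi(-\eps^2\Delta_\Ga/\delta^2)d$. Then $\|\zeta\|_{H^2}\le C$ and $\|\zeta\|_{H^3}\le C(1+\delta/\eps)$. The operator $\phi(-\eps^2\Delta_\Ga/\delta^2)$ has principal symbol $\phi(|k|^2/\delta^2)$; see \cite[Chapter 14]{Z}. In the limit we get
\[
 \int\phi(|k|^2/\delta^2)\sum_{j=0}^3(\Theta Z_j^*,Z_j^*)_{\mathcal H}\,d\mathfrak m\le C\delta .
\]
On $\{k=0\}$ the range of $\Theta$ lies in the span of the $Z_j^*$, by Lemma~\ref{kernel}. The sum is therefore bounded below there by a positive constant. Letting $\delta\to0$ completes the proof.
\end{proof}

\begin{Prop}\label{gap}
For $\ell\ge3$ let $\mathcal B_\ell$ be the set of $\eps$ for which $L_\eps$ has spectrum in $[-\eps^\ell,\eps^\ell]$. Then $\mathcal B_\ell$ is closed in $(0,1)$, and $\meas(\mathcal B_\ell\cap(0,r))=O(r^{\ell-2})$.
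\end{Prop}

\begin{proof}
Closedness follows from the continuity of $L_\eps$ in $\eps$. On the spectral subspace of $[-\delta_0/2,\delta_0/2]$, Lemma~\ref{estimates}a) and the bound $|(D_\eps+V)\xi|_2\ge\delta_0|\xi|_2$ give
\[
 |\xi|_2+|\eps\nabla\xi|_2\le C\|\xi\|_{L^2(\mathcal Q)}
\]
for a fixed large cube $\mathcal Q$. Comparison with the Neumann eigenvalues of $\mathcal Q$ shows that this subspace has dimension at most $C\eps^{-3}$.

For small $r$ choose $\phi\in C_c^\infty(-\delta_0/2,\delta_0/2)$ with $|\phi|\le C$. We require $\phi'\ge r^{-\ell}$ on $[-r^\ell,r^\ell]$, $\phi'\ge0$ on $[-2r^\ell,2r^\ell]$, and $|\phi'|\le C$ elsewhere. For $\eps\in[r/2,r]$, Proposition~\ref{monotone} gives
\[
 \frac d{d\eps}\tr\phi(L_\eps)=\tr\big(\phi'(L_\eps)\,\partial_\eps L_\eps\big)
 \ge c\,r^{-\ell-1}\mathbf 1_{\mathcal B_\ell}(\eps)-Cr^{-4}.
\]
Since $|\tr\phi(L_\eps)|\le Cr^{-3}$, integration yields $\meas(\mathcal B_\ell\cap[r/2,r])\le Cr^{\ell-2}$. We conclude by summing over dyadic intervals.
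\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec:key}

Fix $z$ and the direction of $k$. We put
\[
 m=\sqrt{a^2+|k|^2}>a,\qquad b_\pm=\frac{m\pm a}{2m},\qquad \hat G=G(k)/|k| .
\]
Let $u_\pm=|u_\pm|(\cos\theta_\pm,\sin\theta_\pm)$ be solutions of $T_mu=0$ that decay at $\pm\infty$. We normalize them by $u_-(y)=\sigma_3u_+(-y)$ and $\theta_+(+\infty)=\frac12\arccos(-\nu/m)$. This limit lies in $(\theta_\infty,\frac\pi4)$. As in \eqref{polar},
\[
 \theta_\pm'=W-m\cos2\theta_\pm,\qquad |u_\pm|'=-m|u_\pm|\sin2\theta_\pm .
\]

\begin{Lem}\label{angles}
We have $-\frac\pi4<\theta_-<\theta<\theta_+<\frac\pi4$ and $\pm\partial_m\theta_\pm>0$.
\end{Lem}

\begin{proof}
The inequalities $\theta<\theta_+<\frac\pi4$ hold near $+\infty$. Suppose there is a last point at which one of them fails. If $\theta_+=\frac\pi4$ there, then $\theta_+'=W>0$. If $\theta_+=\theta$ there, then $(\theta_+-\theta)'=-(m-a)\cos2\theta<0$. Both are impossible. Differentiating the equation for $\theta_+$ in $m$ gives
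\[
 \partial_m\theta_+(y)=|u_+(y)|^{-2}\int_y^\infty|u_+|^2\cos2\theta_+>0 .
\]
The statements on $\theta_-$ follow by reflection.
\end{proof}

The constant $\omega=\det(u_-,u_+)=|u_-||u_+|\sin(\theta_+-\theta_-)$ is therefore positive. So $T_m$ is invertible, and its symmetric Green's function is
\begin{equation}\label{green}
 T_m^{-1}(y,\tilde y)=\omega^{-1}u_-(y)u_+(\tilde y)^T\qquad\text{for }y<\tilde y .
\end{equation}
We define compact self-adjoint operators on $L^2(\R)$ by
\[
 K^+=b_+\sqrt q\,\hat\psi^TT_m^{-1}\hat\psi\sqrt q,\qquad
 K^-=b_-\sqrt q\,(\Omega\hat\psi)^TT_m^{-1}(\Omega\hat\psi)\sqrt q,
\]
and we put $K=K^++K^-$.

\begin{Lem}\label{BS}
If $0\ne\xi\in\ker L(z,k)$, there is $w\ne0$ with $Kw=w$ and
\[
 (\hat G\xi,\xi)_{\mathcal H}=-\big((\partial_{|k|}K)w,w\big).
\]
\end{Lem}

\begin{proof}
Write $L(z,k)=\Lambda-q\hat U\hat U^T$, where $\Lambda=-i\al\cdot n\,\partial_y+a\be+|k|\hat G-W$. The matrices $-i\al\cdot n$, $\be$ and $\hat G$ anticommute, and $\hat G^2=1$. Hence the unitary matrix $R=\sqrt{b_+}+\sqrt{b_-}\,\be\hat G$ satisfies
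\[
 R\Lambda R^{-1}=-i\al\cdot n\,\partial_y+m\be-W .
\]
This is a direct sum of four copies of $T_m$, so $\Lambda$ is invertible.

The vectors $e_1$, $e_2$, $e_3=\hat Ge_2$ and $e_4=\hat Ge_1$ are orthonormal. The operator $R\Lambda R^{-1}$ acts as $T_m$ on the span of $e_1,e_2$ and on the span of $e_3,e_4$. The components of $R\hat U$ in these two planes are $\sqrt{b_+}\,\hat\psi$ and $\sqrt{b_-}\,\Omega\hat\psi$. Thus $K=\sqrt q\,\hat U^T\Lambda^{-1}\hat U\sqrt q$.

Put $w=\sqrt q\,\hat U^T\xi$. Then $\xi=\Lambda^{-1}(\sqrt q\,w\hat U)$, so $w\ne0$ and $Kw=w$. The last claim follows from $\partial_{|k|}\Lambda^{-1}=-\Lambda^{-1}\hat G\Lambda^{-1}$.
\end{proof}

\begin{Lem}\label{positive}
The integral kernel of $K$ satisfies $K(y,\tilde y)>0$ and $\partial_mK(y,\tilde y)<0$ for $y\ne\tilde y$.
\end{Lem}

\begin{proof}
Let $y<\tilde y$, and put $d_-=(\theta-\theta_-)(y)$ and $d_+=(\theta_+-\theta)(\tilde y)$. By \eqref{green},
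\[
 K(y,\tilde y)=\sqrt{q(y)q(\tilde y)}\;\frac{|u_-(y)||u_+(\tilde y)|}{\omega}\;
 \big(b_+\cos d_-\cos d_+-b_-\sin d_-\sin d_+\big).
\]
By Lemma~\ref{angles}, both $d_\pm$ are positive and increase with $m$. Since $\theta$ is increasing, $d_-+d_+<\theta_+(\tilde y)-\theta_-(y)<\frac\pi2$. Furthermore $b_+>b_-$, and $b_+$ decreases while $b_-$ increases with $m$. So the last factor is positive and has negative $m$-derivative.

The middle factor equals
\[
 \frac{\exp\big(-\frac m2\int_y^{\tilde y}(\sin2\theta_+-\sin2\theta_-)\big)}
 {\big(\sin(\theta_+-\theta_-)(y)\,\sin(\theta_+-\theta_-)(\tilde y)\big)^{1/2}},
\]
which also decreases with $m$ by Lemma~\ref{angles}.
\end{proof}

Lemma~\ref{positive} controls only the largest eigenvalue of $K$. We now show that no other eigenvalue can equal $1$.

\begin{Lem}\label{second}
Counted with multiplicity, $K$ has at most one eigenvalue in $[1,\infty)$.
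\end{Lem}

\begin{proof}
\textbf{Step 1.} \emph{We have $K^-\le0$.} The functions $p_-=\det(u_-,\psi)$ and $p_+=\det(\psi,u_+)$ are positive, and
\[
 p_\pm'=\mp(m-a)\rho\,|u_\pm|\cos(\theta+\theta_\pm).
\]
Hence $p=p_-/p_+$ is increasing. The kernel of $K^-$ can be written as
\[
 -\frac{b_-}\omega\,j(y)j(\tilde y)\min\{p(y),p(\tilde y)\},\qquad j=\sqrt q\,p_+/\rho ,
\]
and $\min\{s,\tilde s\}$ is a positive semidefinite kernel on $(0,\infty)$. It therefore suffices to prove the lemma for $K^+$.

\textbf{Step 2.} \emph{Reduction to odd functions.} The operator $K^+$ commutes with $y\mapsto-y$. Its even and odd parts are operators on $L^2(0,\infty)$. Their kernels differ by $2K^+(-y,\tilde y)$, which has rank one by \eqref{green}. By the min-max principle it suffices to show that $K^+$ has no odd eigenfunction with an eigenvalue $\mu\ge1$.

\textbf{Step 3.} \emph{A comparison argument.} Suppose that $w$ is such an eigenfunction, which we may take real. Then $u=T_m^{-1}(\sqrt q\,w\hat\psi)$ is a nontrivial $L^2$ solution of
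\[
 T_mu=\mu^{-1}b_+q\,\hat\psi\hat\psi^Tu ,
\]
and its first component vanishes at $0$. We write its polar angle as $\theta-\frac\pi2+\varphi$, and we may assume $\varphi(0)=0$. Then
\[
 \varphi'=a\cos2\theta+m\cos(2\theta+2\varphi)+\mu^{-1}b_+q\sin^2\varphi .
\]
Thus $\tau=\tan\varphi$ satisfies $\tau(0)=0$ and
\begin{equation}\label{riccati}
 \tau'=(m+a)\cos2\theta-2m\sin2\theta\,\tau+\big(\mu^{-1}b_+q-(m-a)\cos2\theta\big)\tau^2 .
\end{equation}
Consider $\bar\tau=\dfrac{(m+a)\sin2\theta}{2\theta'}$, which is finite and nonnegative on $[0,\infty)$. From $\theta''=a\sin2\theta\,(2\theta'-q)$ we get
\[
 \bar\tau'=(m+a)\cos2\theta-2a\sin2\theta\,\bar\tau+\frac{2a\,q}{m+a}\bar\tau^2 .
\]
By \eqref{qbound} and the elementary inequality $15a(m-a)<4m(m+a)$,
\[
 \Big(b_+-\frac{2a}{m+a}\Big)q=\frac{(m-a)^2}{2m(m+a)}\,q\le(m-a)\cos2\theta .
\]
So $\bar\tau$ is a supersolution of \eqref{riccati} on $[0,\infty)$, while $0$ is a subsolution. It follows that $0\le\varphi<\frac\pi2$ on $[0,\infty)$. The polar angle of $u$ therefore stays in $[\theta-\frac\pi2,\theta)$.

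Since $u$ decays, this angle has to converge to $\theta_+(+\infty)$ modulo $\pi$. That is impossible, because $\theta_\infty<\theta_+(+\infty)<\theta_\infty+\frac\pi2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $w$ be as in Lemma~\ref{BS}. By Lemma~\ref{second}, $1$ is the largest eigenvalue of $K$. The kernel of $K$ is positive, so by the Perron--Frobenius theorem $w$ is a constant multiple of a positive function. Since $m$ increases with $|k|$, Lemmas~\ref{BS} and~\ref{positive} give $(\hat G\xi,\xi)_{\mathcal H}>0$.
\end{proof}

\section{Existence and profile of the solutions}\label{sec:profile}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an integer $\ell\ge3$ and then $M$ with $\gamma M/2>\ell+2$. Let $\eps\notin\mathcal B_\ell$ be small. By Lemma~\ref{estimates}b), the inverse of $L_\eps$ has norm at most $C\eps^{-\ell-3/2}$ on $L^2\cap L^\infty$. We consider the map
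\[
 v\mapsto L_\eps^{-1}\Big(-\cF(u_\eps^M)+N(u_\eps^M+v)-N(u_\eps^M)-\cW_\eps v\Big)
\]
on the closed ball of radius $\eps^{M/2}$ in that space. By \eqref{error} and the H\"older continuity of $N'$, its Lipschitz constant is $O(\eps^{\gamma M/2-\ell-3/2})=o(1)$. Its value at $0$ is $o(\eps^{M/2})$. Hence it has a fixed point $v\in H^1$, and $u_\eps=u_\eps^M+v$ satisfies
\[
 \cF(u_\eps)=\sum_{j=1}^3\lambda_jY_j
\]
with real numbers $\lambda_j$.

Each $I_l$ is skew and commutes with $D_\eps+V-f(|u_\eps|)$. Therefore
\[
 0=(I_lu_\eps,\cF(u_\eps))_2=\eps^{1/2}\sum_{j=1}^3\big(|\Ga|\delta_{lj}+o(1)\big)\lambda_j,\qquad l=1,2,3 .
\]
So all $\lambda_j$ vanish and $u_\eps$ solves \eqref{nld}. Estimate $(ii)$ holds with $C=1+\sup|u_1|$ for $\eps$ below some $\eps_\ell>0$.

To prove $(i)$, choose $R$ such that $C_0f(|u_\eps|)\le\frac12$ outside $\Ga_\eps=\{\dist(\cdot,\Ga)\le R\eps\}$. Given $x$, apply Lemma~\ref{estimates}a) with $\varphi=-\delta_0|\cdot-x|/2$ and absorb the part outside $\Ga_\eps$. This gives
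\[
 |e^{\varphi/\eps}u_\eps|_2\le C\|e^{\varphi/\eps}\|_{L^2(\Ga_\eps)}
 \le C\eps^{3/2}\exp\Big(-\frac{\delta_0\dist(x,\Ga)}{4\eps}\Big).
\]
Lemma~\ref{estimates}b) now yields $(i)$. After decreasing $\eps_\ell$, the constants in $(i)$ and $(ii)$ do not depend on $\ell$.

Finally we set $\mathcal G=\bigcup_{\ell\ge3}\big((0,\eps_\ell)\setminus\mathcal B_\ell\big)$. By Proposition~\ref{gap} this set has the required properties.
\end{proof}

\appendix
\section{Appendix}

We prove Proposition~\ref{examples}. Conditions $(V1)$ and $(V2)$ persist under small smooth changes of the two functionals. For $(V1)$ this is the implicit function theorem in H\"older spaces. For $(V2)$ we apply that theorem to variations $w'$ of mean zero, noting that $\mathcal S_j$ has mean zero by \eqref{gradS}. The dimension of the kernel cannot increase, and it is at least three by symmetry.

a) It suffices to consider $V=V_0$. The second variation of $\mathcal A$ at the sphere is $\int_{S^2}E|\nabla w_0|^2+M_0''(r_0)w_0^2$, which gives $(V1)$.

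For $(V2)$ we integrate the identity $(\rho^2\sin2\theta)'=2\rho^2(W\cos2\theta-a)$ and use \eqref{qbound}. This gives $P+Q\le\frac52(P-Q)$, so that $P>2Q$. Let $\mathcal K=1-i\sigma\cdot(x\times\nabla)$ be the spin-orbit operator on $S^2$; see \cite[Section 4.6]{Th}. Its eigenvalues are the nonzero integers, and the eigenspace of $1$ consists of the constants. It anticommutes with $\sigma\cdot n$, and $-\Delta=\mathcal K(\mathcal K-1)$. Therefore
\[
 4a\,\mathcal S(\chi)+2Q\int_{S^2}|\chi|^2
 =\int_{S^2}\big\langle(\mathcal K-1)\big(P\mathcal K-Q(\mathcal K+2)\big)\chi,\chi\big\rangle .
\]
Since $P>2Q$, the form on the right is nonnegative and vanishes only on constants. So the constant unit spinors minimize $\mathcal S$ and satisfy $(V2)$.

b) Put $b=a+\nu$. By the proof of Lemma~\ref{profile},
\[
 \rho^{p-2}=\tfrac p2(b-2a\sin^2\theta),\qquad \theta'=\tfrac{p-2}2(b-2a\sin^2\theta).
\]
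We use $\sqrt{2a/b}\,\sin\theta$ as the variable of integration. With $s=\frac p{p-2}-\frac12$ this gives
\[
 E=b^sE_1(b),\qquad P=b^{s-1}P_1(b),\qquad Q=b^sQ_1(b),
\]
where $E_1,P_1,Q_1$ are smooth and positive up to $b=0$. After division by suitable constants, $\mathcal A$ converges smoothly to \eqref{amn} for $V_0$ as $\delta\to0$. Likewise $\mathcal S$ converges to $\int_{\Ga_0}V_0^{s-1}|\nabla\chi|^2$. The Hessian of this functional at a constant spinor has a three-dimensional kernel, and the claim follows.

c) Let $V=\nu$ be constant on $\Ga$. Then $Q/P\le\tan^2\theta_\infty=(a+\nu)/(a-\nu)$, so $(V2)$ holds for $\nu$ close to $-a$, as in b). In a thin neighborhood of $\Ga$ we take
\[
 V(z+tn)=\nu-\frac{E(\nu)}{E'(\nu)}H(z)\,t+Bt^2 ,
\]
and we extend $V$ smoothly with $|V|_\infty<a$. Then $\Ga$ is critical for $\mathcal A$. The operator $\cJ_0$ is the sum of $2BE'(\nu)$ and an operator that is bounded below and independent of $B$. It is thus positive for large $B$. \qed

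\end{document}
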